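# The limits of entanglement in energy-restricted communication and randomness generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shared entanglement strengthens the correlations of prepare-and-measure experiments in which only the energy of the message is bounded. Explicit protocols and numerical relaxations have so far left the size of this effect undetermined. Here, we derive exact limits that hold for entanglement of any dimension. For a sender with two inputs, we characterise all achievable correlations, for any number of measurements and outcomes, and show that a qubit message with two-qutrit entanglement always suffices. This proves that the known qutrit protocol for bit transmission is optimal. For transmitting one of $n$ symbols, we derive a closed-form bound and show that it is tight for all $n\geq 11$ and all energies from $6/n$ upwards. With five or more inputs the set of correlations is not closed, so no entanglement dimension suffices. Finally, we obtain the exact min-entropy of two-input random number generators with entangled devices, and prove that quantum side information costs no von Neumann entropy in the low-energy limit.

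## I. Introduction

A prepare-and-measure (PM) experiment with uncharacterised devices can certify quantum effects only if the communication is restricted. A convenient restriction is a bound $\omega$ on the non-vacuum component of the message, which can be monitored in the laboratory [1]. This model has led to security proofs and experiments for quantum random number generation (QRNG) [2, 3]. Those works assume that the sender (Alice) and the receiver (Bob) share only classical randomness.

Roch i Carceller and Tavakoli [4] and D'Avino *et al.* [5] showed that this assumption matters. In the entanglement-assisted prepare-and-measure (EAPM) scenario, non-unitary encodings improve the transmission of a bit, and qutrit entanglement outperforms qubit entanglement. Ref. [4] gives an explicit qutrit protocol with numerical evidence of optimality. Ref. [5] conjectures that a qubit message with two-qutrit entanglement is optimal. Both works also construct attacks on QRNG, and those of Ref. [4] suggest that little randomness is lost at low energy.

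Bounds against all attacks have since been obtained from semidefinite relaxations [6, 7], but they do not meet the known attacks. For ideal devices, Ranu *et al.* [6] certify randomness for $\omega\lesssim0.18$, whereas the attacks remove it only for $\omega\gtrsim0.32$. They leave open both this gap and the case of infinite-dimensional systems. Essentially tight von Neumann entropy bounds are known against quantum side information, but for devices that share no entanglement with each other [8].

In this work, we first solve the EAPM scenario with two inputs. Its correlations are described by one second-order cone condition, and a one-parameter family of qubit–qutrit states produces all of them. This settles the optimality conjectures of Refs. [4, 5].

Next, we turn to larger alphabets. We find the optimal probability of transmitting one of $n$ symbols in a range of energies that covers almost the whole non-trivial interval as $n$ grows. In contrast to the binary case, the optimum can be out of reach for every entangled state, already for $n=5$.

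Finally, we consider QRNG. We express the min-entropy as a finite convex program, which closes the gap of Ref. [6] in every dimension. We also prove the low-energy security anticipated in Ref. [4].

## II. Scenario and model

Alice and Bob share a state $\Psi^{AB}$. Given an input $x$, Alice applies a channel $\Omega_x^{A\to C}$ and sends $C$ to Bob, who then holds $\tau_x=(\Omega_x\otimes\mathrm{id})[\Psi]$. Given an input $y$, he measures $\{M_{b|y}\}_b$ on $CB$, so that $p(b|x,y)=\operatorname{Tr}(\tau_xM_{b|y})$. All alphabets are finite. Hilbert spaces are separable and may be infinite-dimensional unless stated otherwise.

Let $\Pi=|0\rangle\langle0|_C\otimes\mathbb 1_B$ project onto the vacuum, and let $\Pi^\perp=\mathbb 1-\Pi$. We define
$$
\sigma_x=\Pi\tau_x\Pi,\qquad \eta_x=\Pi^\perp\tau_x\Pi^\perp ,
$$
and regard $\sigma_x$ also as an operator on $B$. The energy restriction is
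$$
\operatorname{Tr}\eta_x\leq\omega_x, \tag{1}
$$
where $\omega_x\in[0,1]$. We write $\omega$ when all bounds are equal. Alice cannot change Bob's reduced state $\rho$, so
$$
\sigma_x+\operatorname{Tr}_C\eta_x=\rho\qquad\forall x. \tag{2}
$$
Conversely, any states $\tau_x$ obeying Eq. (2) can be prepared by channels acting on a purification of $\rho$. Eqs. (1) and (2) therefore define the model.

For $n$ inputs and a single measurement, the success probability of transmission is
$$
\mathcal W_n=\frac1n\sum_x p(b=x|x).
$$
We denote its supremum in the EAPM scenario by $\mathcal W_n^{\rm QQ}$. With only shared randomness, the optimum for $\omega\leq1-1/n$ is [1, 9]
$$
\mathcal W_n^{\rm QC}=\frac1n\left(\sqrt{1-\omega}+\sqrt{(n-1)\omega}\right)^2. \tag{3}
$$

Vectors need not be normalised. We abbreviate $[u]=|u\rangle\langle u|$ and $\hat X=X/\operatorname{Tr}X$.

## III. Entanglement in communication with two inputs

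### A. The set of correlations

The qutrit protocol of Ref. [4] has two branches. In one, Bob receives one of two pure states. In the other, he receives the vacuum but can read $x$ from his own system. We now show that every two-input protocol can be replaced by one of this form.

**Result 1.** *Let $x\in\{0,1\}$. A distribution $p(b|x,y)$ is realisable with energies $\omega_0,\omega_1$ if and only if there exist $a\in[0,1]$ with $a\geq1-\omega_0-\omega_1$, and numbers $0\leq q(b|x,y)\leq p(b|x,y)$, such that for all $x,y$*
$$
\sum_b q(b|x,y)=a+\omega_x, \tag{4}
$$
$$
\sum_b\sqrt{q(b|0,y)\,q(b|1,y)}\ \geq\ a-s, \tag{5}
$$
*where $s=\sqrt{(1-a)(a+\omega_0+\omega_1-1)}$. Every such distribution is realisable with a qubit message and a two-qutrit shared state.*

*Proof of sufficiency.* If $\omega_0+\omega_1\geq1$, Alice can send orthogonal qubit states. Bob then learns $x$ and can produce any $p$.

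Assume $\omega_0+\omega_1<1$ and put $r_x=1-\omega_x-a$, which is non-negative by Eq. (4). Since $\omega_0\omega_1-s^2=r_0r_1\geq0$, there are vectors $\chi_0,\chi_1\in\mathbb C^2$ with $\|\chi_x\|^2=\omega_x$ and $\langle\chi_0|\chi_1\rangle=-s$. The operator $[\chi_1]-[\chi_0]$ has trace $r_0-r_1$ and determinant $-r_0r_1$. In a suitable basis it therefore equals $r_0|0\rangle\langle0|-r_1|1\rangle\langle1|$. On $\mathbb C^2\otimes\mathbb C^3$ define
$$
\tau_x=[\psi_x]+r_x|0,x\rangle\langle0,x|,\qquad |\psi_x\rangle=\sqrt a\,|0,2\rangle+|1,\chi_x\rangle. \tag{6}
$$
These states satisfy Eqs. (1) and (2). Moreover, $\|\psi_x\|^2=a+\omega_x$ and $\langle\psi_0|\psi_1\rangle=a-s$. The two flags $|0,x\rangle$ are orthogonal to each other and to both $\psi_0$ and $\psi_1$.

Suppose $a\geq s$. By Eq. (5), for each $y$ there are unit vectors $e_0,e_1$ such that the map
$$
|\psi_x\rangle\mapsto\sum_b\sqrt{q(b|x,y)}\,|b\rangle|e_x\rangle
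$$
preserves inner products. On the span of $\psi_0,\psi_1$, Bob applies this isometry and reads $b$. On the flag $|0,x\rangle$, he samples $b$ from $(p-q)/r_x$. This reproduces $p$.

Suppose instead $a<s$, and lower $a$ towards $1-\omega_0-\omega_1>0$, where $s$ vanishes. At some intermediate value $a=s$. There the two states in Eq. (6) are orthogonal, so any $p$ is realisable. ∎

*Proof of necessity.* We begin with two simplifications. First, apply to each of $C$ and $B$ a channel that projects onto a large finite-dimensional subspace and prepares a fixed state in it upon failure. On $C$, let this state be the vacuum. This preserves Eqs. (1) and (2) and changes $p$ arbitrarily little. Since the stated conditions define a closed set, we may assume finite dimension. Second, Alice can move the message, with any desired probability, into an orthogonal copy of $C$ that Bob maps back. We may thus assume equality in Eq. (1).

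Define
$$
a=\tfrac12\left(\operatorname{Tr}\sigma_0+\operatorname{Tr}\sigma_1-\|\sigma_0-\sigma_1\|_1\right)\in[0,1]. \tag{7}
$$
By Eq. (2),
$$
2-2a-\omega_0-\omega_1=\|\sigma_0-\sigma_1\|_1\leq\|\eta_0-\eta_1\|_1. \tag{8}
$$
The right-hand side is at most $\omega_0+\omega_1$, so $a\geq1-\omega_0-\omega_1$.

*Step 1: decomposition into pure pairs.* We find decompositions $\tau_x=\sum_i[\psi_{x,i}]$ whose vacuum parts $\phi_{x,i}=\Pi\psi_{x,i}$ satisfy
$$
\sum_i\big\|[\phi_{0,i}]-[\phi_{1,i}]\big\|_1=\|\sigma_0-\sigma_1\|_1. \tag{9}
$$
Let $d=\dim CB$, and let $D_\pm$ be the positive and negative parts of $\sigma_0-\sigma_1$. The $d\times2d$ matrices
$$
X=\big(\Pi\sqrt{\tau_0},\ \sqrt{D_-}\big),\qquad Y=\big(\Pi\sqrt{\tau_1},\ \sqrt{D_+}\big)
$$
obey $XX^\dagger=YY^\dagger$, so $Y=XU$ for a unitary $U$. The cosine–sine decomposition [10] gives $U=(V_0\oplus V_0')R(V_1\oplus V_1')^\dagger$. Here $V_x,V_x'$ are $d\times d$ unitaries, and $R$ is a direct sum of rotations in the coordinate planes $(i,d+i)$. Put
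$$
\psi_{x,i}=\sqrt{\tau_x}\,V_x|i\rangle,\qquad \delta_i^-=\sqrt{D_-}\,V_0'|i\rangle,\qquad \delta_i^+=\sqrt{D_+}\,V_1'|i\rangle .
$$
The pair $(\phi_{1,i},\delta_i^+)$ is a rotation of the pair $(\phi_{0,i},\delta_i^-)$. Hence $[\phi_{0,i}]-[\phi_{1,i}]=[\delta_i^+]-[\delta_i^-]$. The left-hand side of Eq. (9) is thus at most $\operatorname{Tr}(D_++D_-)$, which is the right-hand side. The triangle inequality gives the converse.

*Step 2: the overlaps.* Define $a_i$ by Eq. (7) with $[\phi_{x,i}]$ in place of $\sigma_x$. Then $\sum_ia_i=a$ by Eq. (9), and $r_{x,i}:=\|\phi_{x,i}\|^2-a_i\geq0$. Let $\chi_{x,i}=\Pi^\perp\psi_{x,i}$, $\omega_{x,i}=\|\chi_{x,i}\|^2$ and $s_i=|\langle\chi_{0,i}|\chi_{1,i}\rangle|$. Any two vectors satisfy
$$
\big\|[u]-[v]\big\|_1^2+4|\langle u|v\rangle|^2=\left(\|u\|^2+\|v\|^2\right)^2 .
$$
For the vacuum parts this identity reads
$$
f_i:=|\langle\phi_{0,i}|\phi_{1,i}\rangle|=\sqrt{a_i(a_i+r_{0,i}+r_{1,i})}. \tag{10}
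$$
For the non-vacuum parts, we combine it with the triangle inequalities for the trace norm and the Euclidean plane to get
$$
\|\eta_0-\eta_1\|_1^2+4\Big(\sum_is_i\Big)^2\leq(\omega_0+\omega_1)^2 .
$$
Inserting Eq. (8) yields
$$
\sum_is_i\leq s. \tag{11}
$$

*Step 3: a single pair.* Fix $i$ and $y$, and drop these indices during this step. The function $p_x(b)=\langle\psi_x|M_b|\psi_x\rangle$ has total weight $a+r_x+\omega_x$. By Cauchy–Schwarz,
$$
\sum_b\sqrt{p_0(b)p_1(b)}\geq|\langle\psi_0|\psi_1\rangle|\geq f-s. \tag{12}
$$
We claim that there are $0\leq q_x\leq p_x$, of total weight $a+\omega_x$, with $\sum_b\sqrt{q_0(b)q_1(b)}\geq a-s$.

Let $B_0=\{b:p_0(b)\geq p_1(b)\}$, let $B_1$ be its complement, and put $t_x=p_{1-x}(B_x)$. If $t_0+t_1\geq a$, then $p_0$ and $p_1$ have a common non-negative lower bound of weight $a$. Choosing each $q_x$ between this bound and $p_x$ proves the claim.

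Otherwise, choose $T_x>t_x$ with $T_0+T_1=a$. We have $p_x(B_x)=A_x+r_x$, where $A_x=a+\omega_x-t_{1-x}\geq T_x$. Obtain $q_x$ by multiplying $p_x$ on $B_x$ by $A_x/(A_x+r_x)$, which removes weight $r_x$. The set $B_x$ contributes at most $\sqrt{t_x(A_x+r_x)}$ to the sum in Eq. (12). That sum therefore decreases by at most
$$
\sum_x\sqrt{t_x}\left(\sqrt{A_x+r_x}-\sqrt{A_x}\right)\leq\sum_x\left(\sqrt{T_x(T_x+r_x)}-T_x\right)\leq f-a .
$$
The first inequality holds because $\sqrt{A+r}-\sqrt A$ is non-increasing in $A$. The second is Cauchy–Schwarz together with Eq. (10). This proves the claim.

*Step 4: summation.* For each $y$, let $q(b|x,y)=\sum_iq_{x,i}(b)$. Then $q\leq p$ and Eq. (4) holds. By Cauchy–Schwarz and Eq. (11), the left-hand side of Eq. (5) is at least $\sum_i(a_i-s_i)\geq a-s$. ∎

The only non-linear terms in Result 1 are geometric means of affine functions. Optimising any linear functional over the two-input correlations is therefore a second-order cone program.

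### B. Optimal transmission of a bit

For the basic task, this program can be solved by hand.

**Result 2.** *For $0<\omega\leq1$ and entanglement of any dimension,*
$$
\mathcal W_2^{\rm QQ}=1-\max_{0<k\leq1}\ \frac{1-k}{k(2-k)}\left[k-\left(1+\sqrt{1+k^2}\right)\omega\right]. \tag{13}
$$
*In particular, a bit can be sent without error if and only if $\omega\geq\sqrt2-1$.*

*Proof.* In Result 1, put $r=1-\omega-a\in[0,\omega]$, so that $s=\sqrt{\omega^2-r^2}$. Let $0<k<1$, $u=1-k$ and $g=\sqrt{1+k^2}$. With $\bar b=1-b$, we have
$$
2\sqrt{q(b|b)q(b|\bar b)}\leq u\,q(b|b)+q(b|\bar b)/u .
$$
Sum over $b$, and use Eqs. (4) and (5) together with $\sum_bq(b|\bar b)\leq2(1-\mathcal W_2)$. This gives
$$
1-\omega-r-s\leq u(1-r)+(1/u-u)(1-\mathcal W_2).
$$
Since $kr+s\leq g\omega$, we obtain $(1/u-u)(1-\mathcal W_2)\geq k-(1+g)\omega$. This is the upper bound in Eq. (13), the case $k=1$ being trivial.

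For the converse, take
$$
\omega=\frac{k^2g}{(1+g)(1+u^2)+k^3},\qquad r=\frac{k\omega}{g},
$$
$$
q(b|b)=\frac{1-r}{1+u^2},\qquad q(b|\bar b)=p(b|\bar b)=u^2q(b|b).
$$
Eq. (4) holds, and Eq. (5) and all the inequalities above are saturated. As $k$ runs from $0$ to $1$, this $\omega$ runs continuously from $0$ to $\sqrt2-1$, where the error vanishes. For $\omega<\sqrt2-1$, the bracket in Eq. (13) is positive for $k$ near $1$, so the error cannot vanish. ∎

The two-qutrit states of Ref. [4] have the same flag weight, norms and overlap as those in Eq. (6). Their protocol therefore attains Eq. (13) and is optimal. Result 1 shows in addition that its qutrit message can be replaced with a qubit, as conjectured in Ref. [5].

## IV. Entanglement in communication with many inputs

### A. A bound for every alphabet

We now bound $\mathcal W_n$ and identify what a protocol needs in order to reach the bound.

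**Result 3.** *For $n\geq2$ and $0<\omega\leq1-1/\sqrt n$, every protocol satisfies*
$$
\mathcal W_n\leq\mathcal B_n(\omega):=\left[\frac1{\sqrt n}+\sqrt{\omega\left(1-\frac1{n(1-\omega)}\right)}\,\right]^2. \tag{14}
$$
*If equality holds, then $n\omega D$ is an integer for the multiplicity $D$ of every non-zero eigenvalue of $\rho$. In particular, equality is impossible for irrational $\omega$.*

*Proof.* View $\psi=n^{-1/2}\bigoplus_x\sqrt{\tau_x}$ as a unit vector for the Hilbert–Schmidt inner product. Let $M=\bigoplus_xM_x$ and $\Pi$ act on it from the left, and put $\phi=\Pi\psi$. Then $\mathcal W_n=\langle\psi|M|\psi\rangle$ and $z:=\|\phi\|^2\geq1-\omega$.

The operators $N_x=\langle0|M_x|0\rangle$ form a measurement on $B$, and $\sigma_x\leq\rho$ by Eq. (2). Hence
$$
m:=\langle\phi|M|\phi\rangle=\frac1n\sum_x\operatorname{Tr}(\sigma_xN_x)\leq\frac1n. \tag{15}
$$
By Cauchy–Schwarz,
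$$
z=\langle\phi|M|\psi\rangle+\langle\phi|\mathbb 1-M|\psi\rangle\leq\sqrt{m\mathcal W_n}+\sqrt{(z-m)(1-\mathcal W_n)}. \tag{16}
$$
Write $m=z\sin^2\mu$ and $\mathcal W_n=\sin^2\nu$ with $\mu,\nu\in[0,\pi/2]$. Eq. (16) becomes $\sqrt z\leq\cos(\nu-\mu)$, so
$$
\nu\leq\mu+\arccos\sqrt z\leq\vartheta(z):=\arcsin\frac1{\sqrt{nz}}+\arccos\sqrt z .
$$
For $z\geq1/\sqrt n$ we have $\vartheta(z)\leq\pi/2$, and
$$
\sin\vartheta(z)=\frac1{\sqrt n}+\sqrt{1+\frac1n-z-\frac1{nz}}
$$
is strictly decreasing. Thus $\nu\leq\vartheta(1-\omega)$, which is Eq. (14).

Equality forces $z=1-\omega$, $m=1/n$, $\nu>\mu$ and equality in Eq. (16). The last condition means that
$$
M\psi=cM\phi,\qquad(\mathbb 1-M)\psi=c'(\mathbb 1-M)\phi,
$$
with $c=\sin\nu/(\sqrt z\sin\mu)$ and $c'=\cos\nu/(\sqrt z\cos\mu)<c$. Adding these relations and applying $\Pi$ shows that $\phi$ is an eigenvector of $\Pi M\Pi$. Its eigenvalue is $m/z=1/\alpha$, where $\alpha=n(1-\omega)$. Therefore $\alpha N_x\sigma_x=\sigma_x$.

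Equality in Eq. (15) gives $N_x(\rho-\sigma_x)=0$. It follows that
$$
\alpha N_x\rho=\sigma_x=(\alpha N_x)^2\rho .
$$
Since $\sigma_x$ is Hermitian, $N_x$ commutes with $\rho$. An eigenspace of $\rho$ with non-zero eigenvalue has finite dimension $D$, and on it the $\alpha N_x$ are projectors that sum to $\alpha\mathbb 1$. Taking the trace shows that $\alpha D$, and hence $n\omega D$, is an integer. ∎

### B. Optimal protocols from sums of projectors

The proof points to projectors that sum to a multiple of the identity. Such families were studied by Kruglyak, Rabanovich and Samoilenko [11]. We now turn them into protocols.

Let $P_1,\dots,P_n$ be projectors on a finite-dimensional space $\mathcal H$, with $\sum_xP_x=\alpha\mathbb 1$ and $\alpha>1$. Let $\mathcal G=\bigoplus_xP_x\mathcal H$, and let $M_x$ project onto its $x$th summand. The isometry $v\mapsto\alpha^{-1/2}\bigoplus_xP_xv$ lets us write $\mathcal G=\mathcal H\oplus\mathcal H'$. The subspace $\mathcal H$ will carry the vacuum, so we call its projector $\Pi$. Directly from the definitions,
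$$
\Pi M_x\Pi=P_x/\alpha,\qquad M_x\Pi M_x=M_x/\alpha .
$$
Consequently, $P_x'=\frac{\alpha}{\alpha-1}\Pi^\perp M_x\Pi^\perp$ is a projector on $\mathcal H'$ with the same rank as $P_x$, and $\sum_xP_x'=\frac\alpha{\alpha-1}\mathbb 1$.

For non-zero $P_x$ and weights $z,w\geq0$, define
$$
\tau_x=T\hat M_xT,\qquad T=\sqrt{z\alpha}\,\Pi+\sqrt{\frac{w\alpha}{\alpha-1}}\,\Pi^\perp .
$$
The relations above give
$$
\sigma_x=z\hat P_x,\qquad\eta_x=w\hat P_x',\qquad\operatorname{Tr}(\tau_xM_x)=\left[\sqrt{\frac z\alpha}+\sqrt{w\left(1-\frac1\alpha\right)}\,\right]^2. \tag{17}
$$

To satisfy Eq. (2), it is enough to find a channel $\Lambda$ from $\mathcal H'$ to $\mathcal H$ such that
$$
\sigma_x+\Lambda(\eta_x)\ \text{ is independent of }x. \tag{18}
$$
Indeed, let $K_1,K_2,\dots$ be its Kraus operators and take $B=\mathcal H$. The isometry
$$
v\oplus v'\mapsto|0\rangle\otimes v+\sum_{j\geq1}|j\rangle\otimes K_jv'
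$$
embeds the states and the measurement in $CB$. The energy is then $\operatorname{Tr}\eta_x$, and Bob's reduced state is the operator in Eq. (18).

**Result 4.** *Let $\omega\leq1-1/\sqrt n$. Then $\mathcal W_n^{\rm QQ}=\mathcal B_n(\omega)$ whenever*

*(i) $n\omega$ is an integer and $n\omega\geq2$, or*

*(ii) $n\geq11$ and $\omega\geq6/n$.*

*In these cases the optimum is attained if and only if $\omega$ is rational.*

*Proof.* Let $\omega$ be rational and write $Q_x=\mathbb 1-P_x$. In Appendix A we construct projectors of equal rank with $\alpha=n(1-\omega)$, and a channel with $\Lambda(\hat P_x')=\hat Q_x$. Equal ranks imply $\operatorname{Tr}P_x=(1-\omega)\dim\mathcal H$. With $(z,w)=(1-\omega,\omega)$, the operator in Eq. (18) is therefore maximally mixed, and Eq. (17) gives $\mathcal W_n=\mathcal B_n(\omega)$. For irrational $\omega$, approximate from below by rationals and use Result 3. ∎

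Thus, for all $n\geq11$ and for $n=4,9$, the transmission error can be made arbitrarily small if and only if
$$
\omega\geq1-\frac1{\sqrt n}.
$$
By Eq. (3), entanglement raises the largest admissible vacuum component from $1/n$ to $1/\sqrt n$. For square $n$, dense coding [12] reaches this threshold. For non-square $n\geq11$, the error at the threshold can be made arbitrarily small but never zero.

### C. No entanglement dimension suffices

An optimum that can only be approached appears already with five inputs.

**Result 5.** *Let $n\geq5$ and $\omega^\star=\frac12\big(1-\sqrt{1-4/n}\big)$. At this energy $\mathcal W_n^{\rm QQ}=4/n$. This value is approached with qubit messages, but no protocol attains it, even with infinite-dimensional entanglement. Hence the set of energy-restricted EAPM correlations is not closed.*

*Proof.* We have $\omega^\star<1/2<1-1/\sqrt n$ and $n\omega^\star(1-\omega^\star)=1$, so $\mathcal B_n(\omega^\star)=4/n$. Since $(n-3)^2<n^2-4n<(n-2)^2$, the number $\omega^\star$ is irrational. By Result 3, every protocol has $\mathcal W_n<4/n$.

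To approach this value, start from $P_x^{(0)}=1$ on $\mathcal H_0=\mathbb C$ and define recursively
$$
\mathcal H_{\ell+1}=\mathcal H_\ell',\qquad P_x^{(\ell+1)}=\mathbb 1-P_x'^{(\ell)} .
$$
At each level the projectors have equal rank and sum to $\alpha_\ell\mathbb 1$, where
$$
\alpha_0=n,\qquad\alpha_{\ell+1}=n-\frac{\alpha_\ell}{\alpha_\ell-1}.
$$
This map is increasing for $\alpha>1$ and fixes $n(1-\omega^\star)$. Thus $w_\ell:=1-\alpha_\ell/n\leq\omega^\star$ for all $\ell$.

Fix $L\geq1$. Use the operators of Eq. (17) with $(z,w)=(1-w_\ell,w_{\ell+1})$ at each level $\ell<L$, and with $(z,w)=(1-w_L,0)$ at level $L$. Take their direct sum and divide by $L+1$. Since $w_0=0$, the resulting states are normalised, and their energy is $\sum_{\ell\leq L}w_\ell/(L+1)\leq\omega^\star$.

Let $\Lambda$ map each $\mathcal H_\ell'$ identically onto $\mathcal H_{\ell+1}$, where $\mathcal H_{L+1}$ is appended to $B$ and stays unpopulated. This channel has one Kraus operator, so the message is a qubit. On every $\mathcal H_\ell$, the operator in Eq. (18) is an $x$-independent multiple of the identity, so the protocol is valid.

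The recursion gives $w_{\ell+1}(1-1/\alpha_\ell)=1/n$. By Eq. (17), each level $\ell<L$ contributes $4/n$ and the last contributes $1/n$. Hence
$$
\mathcal W_n=\frac4n-\frac3{n(L+1)} .
$$
Any limit point of these correlations has $\mathcal W_n=4/n$ and is not realisable. ∎

The recursion is the one used in Ref. [11], and shifting along a long ladder is the idea behind coherent state exchange [13]. For Bell correlations, non-closure was proved by Slofstra [14], and derived from sums of projectors by Dykema, Paulsen and Prakash [15]. Our rationality argument follows theirs in spirit. Here the effect arises in state discrimination, with a single measurement.

The first two levels also describe the low-energy regime for every $n\geq3$. For $\omega\leq1/(n-1)$, take $(z,w)=(1-(n-1)\omega,\omega)$ at level $0$ and $((n-2)\omega,0)$ at level $1$. Eq. (18) holds, and Eq. (17) gives
$$
\mathcal W_n=\frac1n\left[1+(n-1)\omega+2\sqrt{(n-1)\omega\big(1-(n-1)\omega\big)}\right].
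$$
This agrees with $\mathcal B_n$ up to $O(\omega^{3/2})$. For fixed $n\geq3$, the advantage of entanglement is therefore $\mathcal W_n^{\rm QQ}-\mathcal W_n^{\rm QC}=\omega/n+O(\omega^{3/2})$.

## V. Entanglement in randomness generation

We return to two inputs. An adversary now prepares a state $\Psi^{ABE}$, keeps $E$, and tries to predict Bob's outcome for the input $x=0$.

### A. Exact min-entropy

The min-entropy is $-\log_2p_g$, where $p_g$ is the adversary's best guessing probability over all realisations of the observed data.

**Result 6.** *For systems of any dimension and any setting $y^*$,*
$$
p_g=\max\sum_\lambda\mu_\lambda\,p^\lambda(b=\lambda|0,y^*). \tag{19}
$$
*Here $\lambda$ ranges over Bob's outcomes, $\mu$ is a probability distribution, and each $p^\lambda$ obeys Result 1 with energies $\omega_x^\lambda$. The maximum is subject to $\sum_\lambda\mu_\lambda\omega_x^\lambda\leq\omega_x$ and to the observed linear constraints on $\sum_\lambda\mu_\lambda p^\lambda$. This is a finite second-order cone program.*

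*For $\omega<\sqrt2-1$, the observation $\mathcal W_2\geq W$ certifies positive min-entropy if and only if*
$$
2(1-W)<\varepsilon(\omega):=\min_{0\leq r\leq\omega}\frac{\big(1-\omega-r-\sqrt{\omega^2-r^2}\big)^2}{1-r}. \tag{20}
$$

*Proof.* We use the standard decomposition according to the adversary's guess [4, 16]. Her measurement commutes with the operations of Alice and Bob. Its outcome $\lambda$ thus occurs with an $x$-independent probability $\mu_\lambda$ and leaves an EAPM model, to which Result 1 applies. Conversely, any such mixture is realised by handing $\lambda$ to all three parties. After the variables of each branch are multiplied by $\mu_\lambda$, the constraints involve only linear terms and geometric means of linear terms. The feasible set is compact.

Suppose $p_g=1$. The branch $\lambda=1$ always errs on $x=0$, so it has $\mathcal W_2\leq1/2$. Replace it with the strategy that sends the vacuum and outputs $b=0$. We obtain a model with $p(1|0)=0$ and $p(0|1)\leq2(1-W)$. With $r=1-\omega-a$, Eqs. (4) and (5) give
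$$
\sqrt{(1-r)\,p(0|1)}\geq1-\omega-r-\sqrt{\omega^2-r^2}.
$$
The right-hand side is at least $1-(1+\sqrt2)\omega>0$. Hence $2(1-W)\geq\varepsilon(\omega)$.

Conversely, use Eq. (6) with the minimising $r$, and let Bob output $0$ exactly on the support of $\tau_0$. Then $p(0|0)=1$ and $p(0|1)=\varepsilon(\omega)$. ∎

The benchmark of Refs. [5, 6] is $W=\mathcal W_2^{\rm QC}$, for which $2(1-W)=(\sqrt{1-\omega}-\sqrt\omega)^2$. In this case, randomness is certified for all $0<\omega\leq0.318$ and for no $\omega\in[0.32,0.5]$.

To verify the first statement, apply $X^2/Y\geq2uX-u^2Y$ to Eq. (20) with $u=2(1-k)$ and $0\leq k\leq1$. As in Result 2, this gives
$$
\varepsilon(\omega)\geq4(1-k)\left[k-\big(1+\sqrt{1+k^2}\big)\omega\right]. \tag{21}
$$
This bound is linear in $\omega$, while $2(1-W)$ is convex. It suffices to compare them at the endpoints of three intervals:

| $k$ | endpoints $\omega$ | bound (21) | $2(1-W)$ |
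|---|---|---|---|
| 0.5 | 0, 0.18 | 1, 0.2375 | 1, 0.2316 |
| 0.75 | 0.18, 0.28 | 0.3450, 0.1200 | 0.2316, 0.1020 |
| 0.85 | 0.28, 0.318 | 0.1215, 0.06879 | 0.1020, 0.06860 |

For the second statement, the choice $r=2\omega/3$ gives
$$
\sqrt{\varepsilon(\omega)}\leq\frac{1-(5+\sqrt5)\omega/3}{\sqrt{1-2\omega/3}} .
$$
At $\omega=0.32$ the right-hand side is below $0.258$, whereas $\sqrt{1-\omega}-\sqrt\omega$ is above it. From there up to $\sqrt2-1$, the former has slope below $-2$ and the latter has slope above $-2$. At higher energies the bit can be sent deterministically.

### B. Von Neumann entropy at low energy

The asymptotic generation rate is governed by the conditional von Neumann entropy of Bob's bit. Let $H^{\rm Q}(W,\omega)$ be its infimum for $x=0$ over all finite-dimensional attacks with $\mathcal W_2\geq W$, allowing both entangled devices and quantum side information. Let $H^{\rm Cl}(W,\omega)$ be the infimum when the devices and the adversary share only a classical variable. We write $h$ for the binary entropy.

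**Result 7.** *For $\omega\leq1/2$,*
$$
H^{\rm Q}(W,\omega)\geq H^{\rm Cl}(W-\omega,\omega)-h(\omega). \tag{22}
$$
*Moreover, if $W=\frac12+v\sqrt\omega$ with $0<3\sqrt\omega\leq v\leq\sqrt{1-\omega}$, then*
$$
(v-3\sqrt\omega)^2-h(\omega)\leq H^{\rm Q}(W,\omega)\leq H^{\rm Cl}(W,\omega)\leq v^2+\omega. \tag{23}
$$

*Proof.* By enlarging $B$, we may take Bob's measurement to be projective. Giving the adversary a purification of $\tau_0$ can only lower the entropy. The entropy then equals the relative entropy $D(\tau_0\|\mathcal M(\tau_0))$, where $\mathcal M(\tau)=\sum_bM_b\tau M_b$ [17].

As in Refs. [8, 18], we use Jordan's lemma. It splits $CB$ into blocks $\lambda$ that are invariant under $M_0$ and $\Pi$. Each block is one-dimensional, or two-dimensional with both projectors of rank one. Let $\mu_x(\lambda)$ be the weight of $\tau_x$ in block $\lambda$, and let $\tau_x^\lambda$ be the normalised state in that block.

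Dephasing between the blocks commutes with $\mathcal M$ and cannot increase the relative entropy. Therefore
$$
D(\tau_0\|\mathcal M(\tau_0))\geq\sum_\lambda\mu_0(\lambda)\left[h\big(\operatorname{Tr}\tau_0^\lambda M_0\big)-S(\tau_0^\lambda)\right]\geq\sum_\lambda\mu_0(\lambda)\,h\big(\operatorname{Tr}\tau_0^\lambda M_0\big)-h(\omega).
$$
In the last step we used $S(\tau_0^\lambda)\leq h(\operatorname{Tr}\tau_0^\lambda\Pi^\perp)$ and the concavity of $h$.

The remaining sum is the entropy of the following model without entanglement. View each block as a subspace of a qubit, and draw a shared $\lambda$ from $\mu_0$. For $x=0$, Alice sends $\tau_0^\lambda$. For $x=1$, she sends $\tau_1^\lambda$ with probability $\min\{1,\mu_1(\lambda)/\mu_0(\lambda)\}$, and the vacuum otherwise. Bob performs the measurement of block $\lambda$.

This model respects the energy bound. Let $G$ project onto the blocks with $\mu_1>\mu_0$. Since $G$ commutes with $\Pi$ and $\sigma_1\leq\rho$, the model lowers $p(1|1)$ by at most
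$$
\operatorname{Tr}G(\tau_1-\tau_0)\leq\operatorname{Tr}(\rho-\sigma_0)+\operatorname{Tr}\eta_1\leq2\omega .
$$
Its score is thus at least $W-\omega$, which proves Eq. (22).

Now take any model without entanglement, and write $p^\lambda(0|x)=\sin^2\xi_x$ with $\xi_x\in[0,\pi/2]$. The triangle inequality for the Bures angle, taken through the vacuum, gives $|\xi_0-\xi_1|\leq\sum_x\arcsin\sqrt{\omega_x^\lambda}$ (see also Ref. [1]). Hence $\delta:=|\sin(\xi_0-\xi_1)|\leq\sum_x\sqrt{\omega_x^\lambda}$, and the average of $\delta^2$ is at most $4\omega$. In each branch,
$$
2\mathcal W_2^\lambda-1=\sin(\xi_0-\xi_1)\sin(\xi_0+\xi_1)\leq\delta\,(\sin2\xi_0+\delta).
$$
Average over $\lambda$, and use Cauchy–Schwarz and $\sin^22\xi_0\leq h(\sin^2\xi_0)$. The entropy $H$ of the model then obeys $2\mathcal W_2-1\leq2\sqrt{\omega H}+4\omega$. Together with Eq. (22), this gives the lower bound in Eq. (23).

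For the upper bound, let $t=v^2+\omega$. With probability $t$, Alice sends $\sqrt{1-\omega/t}\,|0\rangle+(-1)^x\sqrt{\omega/t}\,|1\rangle$ and Bob measures in the basis $|0\rangle\pm|1\rangle$. Otherwise she sends the vacuum and he outputs $0$. This model has score $\frac12+v\sqrt\omega$ and entropy at most $t$. ∎

At fixed visibility $v\in(0,1)$, both entropies tend to $v^2$ as $\omega\to0$. In addition, Eq. (22) converts any lower bound on $H^{\rm Cl}$, such as those of Ref. [2], into one that holds for entangled devices and a quantum adversary.

## VI. Discussion

We have found that the power of entanglement under an energy restriction depends sharply on the size of Alice's alphabet. With two inputs, qutrits reproduce everything that larger systems can do, and both the correlations and the min-entropy follow from a small convex program. With five inputs, every protocol can be improved upon at a suitable energy. Numerical searches in a fixed dimension therefore cannot in general find the optimum.

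Several cases remain undecided. For $n\geq3$, we know $\mathcal W_n^{\rm QQ}$ exactly only in the regimes of Results 4 and 5, and up to $O(\omega^{3/2})$ at low energy. In particular, we have not determined the threshold for vanishing error when $n\in\{3,5,6,7,8,10\}$. We also do not know whether the set of correlations is closed for three or four inputs.

Our randomness bounds concern a single round. Result 6 is exact at every energy, but Result 7 becomes tight only as $\omega\to0$, and numerical methods may do better at moderate energies. Natural next steps are to find the exact von Neumann entropy for entangled devices and to incorporate it into a finite-size security proof.

## Appendix A: Projectors and channels for Result 4

Put $\alpha=n(1-\omega)\geq\sqrt n$, $\beta=n\omega$ and $d=\dim\mathcal H$. Our channel measures a set $S$ of labels that is certain to contain $x$, and then prepares a state that depends on $S$.

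**A sufficient condition.** Let $\sum_xP_x=\alpha\mathbb 1$, with ranks not necessarily equal. Suppose that there are operators $F_S\geq0$ on $\mathcal G$ and $R_S\geq0$ on $\mathcal H$, indexed by non-empty sets of labels, such that
$$
\sum_SF_S=\Pi^\perp,\qquad F_SM_x=0\ \text{ for }x\notin S,\qquad\sum_{S\ni x}R_S=Q_x. \tag{A1}
$$
Suppose also that for every $k$,
$$
\frac{1}{(\alpha-1)d}\sum_{|S|=k}\operatorname{Tr}F_S=\frac{k}{\beta d}\sum_{|S|=k}\operatorname{Tr}R_S. \tag{A2}
$$
By Eq. (A1), both sides of Eq. (A2) sum to one over $k$.

Replace $P_x$, $F_S$ and $R_S$ with $\bigoplus_\pi P_{\pi(x)}$, $\bigoplus_\pi F_{\pi(S)}$ and $\bigoplus_\pi R_{\pi(S)}$, where $\pi$ runs over all permutations of the labels. Eqs. (A1) and (A2) still hold, and the ranks are now equal.

Both $\operatorname{Tr}(F_S\hat P_x')$ and $\operatorname{Tr}R_S/\operatorname{Tr}Q_x$ are probability distributions on the sets $S\ni x$. By symmetry, they depend only on $|S|$. Averaging over $x$ shows that the probabilities they assign to $|S|=k$ are the two sides of Eq. (A2). The distributions therefore coincide, and
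$$
\Lambda(\eta)=\sum_S\operatorname{Tr}(F_S\eta)\,\hat R_S
$$
satisfies $\Lambda(\hat P_x')=\hat Q_x$. Sets with $R_S=0$ have $F_S=0$ and are omitted.

To find the $F_S$, we use that every $v=\bigoplus_xv_x\in\mathcal G$ obeys
$$
\alpha\langle v|\Pi^\perp|v\rangle=\alpha\sum_x\|v_x\|^2-\Big\|\sum_xv_x\Big\|^2. \tag{A3}
$$
It suffices to split this expression into non-negative quadratic forms, each involving only the labels in one set $S$.

**Case (i).** Here $\alpha$ and $\beta$ are integers, both at least $2$. Take $d=1$, with $P_x=1$ for $\alpha$ labels and $P_x=0$ for the other $\beta$ labels. Eq. (A3) is the sum of $|v_x-v_{x'}|^2$ over pairs of labels of the first kind, which defines the $F_S$. Put $R_S=1/(\beta-1)$ for each pair of labels of the second kind. Eq. (A1) holds, and so does Eq. (A2), because only $k=2$ occurs.

**Case (ii): the projectors.** Define
$$
f=\lfloor\beta\rfloor-2\geq4,\qquad\kappa=\beta-f\in[2,3),\qquad\gamma=5-\kappa,\qquad m=n-5-f=\alpha-\gamma .
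$$
Since $\alpha\geq\sqrt{11}>3\geq\gamma$, the integer $m$ is at least $1$.

Five projectors summing to $\gamma\mathbb 1$ exist [11], and we recall a construction. Choose an even $d$ with $\gamma d\in\mathbb Z$. For $t\in\mathbb Z_d$, let $2c_t$ be the fractional part of $t\gamma$, and put
$$
u_t^\pm=\sqrt{c_t}\,|t\rangle\pm\sqrt{1-c_t}\,|t+1\rangle .
$$
Let $P_1$ and $P_2$ be the sums of $[u_t^+]$ and of $[u_t^-]$ over even $t$. Let $P_3$ and $P_4$ be the same sums over odd $t$. The sum of these four projectors is diagonal, with entries $2+2c_t-2c_{t-1}\in\{\gamma-1,\gamma\}$. Thus $P_5=\gamma\mathbb 1-\sum_{x\leq4}P_x$ is a projector.

Call this set of five labels $K$. Set $P_x=\mathbb 1$ on a set $I$ of $m$ further labels, and $P_x=0$ on the set $Z$ of the remaining $f$ labels. Then $\sum_xP_x=\alpha\mathbb 1$ and $\sum_{x\in K}Q_x=\kappa\mathbb 1$.

**Case (ii): the measurement.** Expanding the squares shows that Eq. (A3) equals
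$$
\left(\gamma\sum_{x\in K}\|v_x\|^2-\Big\|\sum_{x\in K}v_x\Big\|^2\right)+\sum_{x\in K,\,i\in I}\|v_x-P_xv_i\|^2+\sum_{\{i,i'\}\subset I}\|v_i-v_{i'}\|^2 .
$$
The first term is Eq. (A3) for the five projectors alone. It is therefore non-negative and has trace $\gamma(\gamma-1)d$. This splitting defines $F_S$ for sets of sizes $5$ and $2$. For $k=5$, the left-hand side of Eq. (A2) is
$$
\pi_5=\frac{\gamma(\gamma-1)}{\alpha(\alpha-1)} .
$$

**Case (ii): the preparations.** Let $\theta=\beta\pi_5/(5\kappa)$. From $\alpha^2\geq n$ we get $\alpha(\alpha-1)\geq\beta$, so $0\leq\theta\leq3/5$. For $x\in K$, four-element sets $J\subset Z$ and distinct $j,j'\in Z$, put
$$
R_{\{x\}\cup J}=\frac{\theta\,Q_x}{\binom f4},\qquad R_{\{x,j\}}=\frac{(1-\theta)Q_x}{f},\qquad R_{\{j,j'\}}=\frac{f-\kappa(1+3\theta)}{f(f-1)}\,\mathbb 1 ,
$$
and let all other $R_S$ vanish. These operators satisfy $\sum_{S\ni x}R_S=Q_x$ for every label. For $k=5$, the right-hand side of Eq. (A2) is $5\kappa\theta/\beta=\pi_5$. Eq. (A2) then holds for $k=2$ by normalisation.

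It remains to check that $R_{\{j,j'\}}\geq0$. This is equivalent to
$$
\frac{\gamma(\gamma-1)}{(\gamma+m)(\gamma+m-1)}\leq\frac53\,\frac{f-\kappa}{f+\kappa}.
$$
The left-hand side decreases with $m$, and the right-hand side increases with $f$. Since $m\geq1$, $f\geq4$ and $m+f=n-5\geq6$, it suffices to consider $(m,f)=(2,4)$ and $(m,f)=(1,5)$. With $\kappa=5-\gamma$, these cases reduce to
$$
8\gamma^2-12\gamma+10\geq0\qquad\text{and}\qquad8\gamma^2-28\gamma+30\geq0 .
$$
Both quadratics have negative discriminant, which completes the construction. ∎
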